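\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\ip}[2]{\left\langle #1\,|\,#2\right\rangle}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\linft}{L^{\infty}(\mathbb{T})}
\newcommand{\ltwor}{L^{2}(\mathbb{R})}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title{MRA super-wavelets and a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42C40, 37C30}
\keywords{Multiresolution, super-wavelet, low-pass filter, scaling
function, transfer operator, minimum principle}

\begin{abstract}
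We give a short, self-contained proof of the theorem of Bildea, Dutkay
and Picioroaga which extends the Cohen and Lawton conditions to
$\ltwor\oplus\dots\oplus\ltwor$. The correlation function of the
scaling vector is a series of non-negative continuous functions, so it
is lower semicontinuous, and this is enough for a minimum principle.
Orthogonality follows at once, and the continuity of the correlation
functions comes out as a consequence. The proof needs no spectral
theory or regularity estimate for the transfer operator, no measures
on path spaces, and no description of commutants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The usual way to a wavelet basis starts from a low-pass filter $m_0$.
An infinite product gives a scaling function, its translates generate a
multiresolution analysis (MRA), and the MRA gives the wavelets
\cite{Dau92,BraJo}. The delicate point is whether the translates are
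orthonormal. A.~Cohen \cite{Co90} answered this in terms of the cycles
on which $|m_0|$ is maximal, and W.~Lawton \cite{Law91} in terms of the
fixed points of a transfer operator. When orthogonality fails, the
wavelets still generate a normalized tight frame \cite{Law90}.

Motivated by multiplexing, Bildea, Dutkay and Picioroaga \cite{BDP}
carried this construction over to direct sums of copies of $\ltwor$.
By a result of Han and Larson \cite{HL}, the diagonal dilation and
translation admit no MRA there, so the operators are twisted along
cycles of $z\mapsto z^N$. The main result of \cite{BDP}, its Theorem
3.9, concerns a Lipschitz filter with finitely many zeros. Any
collection of $m_0$-cycles gives a scaling vector and a normalized
tight frame, and the scaling vector is orthogonal exactly when no
$m_0$-cycle is left out. Our purpose is to prove this theorem, restated
as Theorem \ref{main} below, directly from the definitions.

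The heart of the matter is the identity
\begin{equation}\label{sumone}
\sum_D h_D=1,
\end{equation}
where $D$ runs over the $m_0$-cycles and $h_D$ is the correlation
function of the scaling vector attached to $D$. In \cite{BDP} it is
taken from \cite{Dut04}. That paper relies on the Lipschitz regularity
of $h_D$ and on the spectral decomposition of the transfer operator,
both from \cite{BraJo}, and on an analysis of intertwining operators.
Dutkay and Jorgensen \cite{DuJo06} proved \eqref{sumone} for more
general systems, using measures on the space of backward paths. For a
probabilistic treatment of the case of $\ltwor$, see \cite{DGH}.

The closest argument to ours is the study of continuous harmonic
functions through the set where they are minimal. It goes back to Conze
and Raugi \cite{CoRa90}. Dutkay, Picioroaga and Song
\cite[Section 3.1]{DPS} give a brief version for bases on fractals,
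where the relevant function is continuous for free. To obtain
\eqref{sumone} in this way for a Lipschitz filter, one would first have
to prove that $h_D$ is continuous.

Our observation is that this step can be dropped. The left side of
\eqref{sumone} is lower semicontinuous by its very form, and the
argument with the minimum asks for nothing more. That side is at most
$1$ everywhere and equals $1$ on the $m_0$-cycles, where its minimum is
attained. This proves \eqref{sumone}. Each $h_D$ is then also upper
semicontinuous, being $1$ minus the sum of the others, and Lawton's
condition follows. The remaining assertions (cyclicity, the MRA axioms
and the frame identity) all come from one pair of limits. For these we
adapt Lawton's telescoping argument (\cite{Law90},
\cite[Chapter 6]{Dau92}), written with correlation functions, which are
the bracket products of \cite{BDR}. All these references serve for
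credit only: no result from them is used in the proofs.

The paper is organized as follows. Section \ref{wave} writes the
representations of \cite{BDP} in a form that treats all cycles at once.
Section \ref{scal} contains the theorem and its proof. Section
\ref{casc} shows that the convergence of the cascade algorithm is also
a quick consequence of \eqref{sumone}, and Section \ref{exam} gives an
example.

We fix an integer $N\geq2$. The unit circle is $\bt$, its normalized
Haar measure is $\mu$, and the Fourier transform is
$\widehat f(x)=\int_\br f(t)e^{-ixt}\,dt$. Inner products are linear in
the first variable.

\begin{definition}
For a continuous function $m_0$ on $\bt$, put $W:=|m_0|^2/N$. The
{\it transfer operator} is
$$Rf(z)=\sum_{w^N=z}W(w)f(w),\quad(z\in\bt).$$
We call $f$ {\it harmonic} if $Rf=f$ at every point. We also apply $R$
to functions with values in $[0,\infty]$, with $0\cdot\infty=0$.
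\end{definition}

\section{Wavelet representations}\label{wave}

A {\it cycle} is a periodic orbit of the map $z\mapsto z^N$ on $\bt$.

\begin{definition}[\cite{BDP}]
Let $C$ be a finite union of cycles and let $\alpha_c\in\bt$ for
$c\in C$. On $H_C:=\bigoplus_{c\in C}\ltwor$ define the unitaries
$$(T\xi)_c(t)=c\,\xi_c(t-1),\qquad
(U\xi)_c(t)=\frac{\alpha_c}{\sqrt N}\,\xi_{c^N}\Big(\frac tN\Big),$$
and put $\pi(f):=f(T)$ for $f\in\linft$. The triple
$\mathfrak R_{C,\alpha}:=(H_C,U,\pi)$ is the {\it wavelet
representation} associated to $C$ and $\alpha$. It is the direct sum of
the representations associated to the individual cycles in $C$.
\end{definition}

From now on we identify $\xi\in H_C$ with the function
$\xi(x,c):=\widehat{\xi_c}(x)$ on $\Omega:=\br\times C$. Thus
$H_C=L^2(\Omega,\nu)$, where $\nu$ is $dx/2\pi$ on each line. Define
$$A(x,c):=(Nx,c^N),\qquad q(x,c):=ce^{-ix}.$$
Then $A$ is a homeomorphism of $\Omega$ which multiplies $\nu$ by $N$,
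and $q\circ A=q^N$. The operators become
$$\pi(f)\xi=(f\circ q)\,\xi,\qquad
(U\xi)(x,c)=\alpha_c\sqrt N\,\xi(A(x,c)),$$
and in particular $UT=T^NU$. Choose $\delta>0$ so small that $q$ is
one-to-one on
$$K:=(-\delta,\delta)\times C.$$
The sets $A^jK$ increase to $\Omega$ as $j\to\infty$.

For a function $F$ on $\Omega$, put $\Per F(z):=\sum_{q(\omega)=z}F(\omega)$.
If we write $c=e^{-i\theta_c}$, this reads
\begin{equation}\label{per}
\Per F(e^{-i\theta})=\sum_{c\in C}\sum_{k\in\bz}F(\theta-\theta_c+2k\pi,c).
\end{equation}
Hence $\int_\Omega F\,d\nu=\int_\bt\Per F\,d\mu$ when $F$ is integrable
or non-negative. The {\it correlation function} of $\xi,\eta\in H_C$ is
$h_{\xi,\eta}:=\Per(\xi\overline\eta)$, and $h_\xi:=h_{\xi,\xi}$. It
satisfies
\begin{equation}\label{corr}
\ip{\xi}{\pi(f)\eta}=\int_\bt\overline f\,h_{\xi,\eta}\,d\mu
\quad(f\in\linft),\qquad |h_{\xi,\eta}|^2\leq h_\xi h_\eta .
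\end{equation}

\section{Scaling vectors and super-wavelets}\label{scal}

We use the terminology of \cite{BDP}.

\begin{definition}
A vector $\varphi\in H_C$ is a {\it scaling vector with filter $m_0$}
if $U\varphi=\pi(m_0)\varphi$ and if the identity is the only
orthogonal projection which commutes with $U$ and $\pi$ and fixes
$\varphi$.

A vector $\varphi$ is an {\it orthogonal scaling vector} if its
translates $T^k\varphi$, $k\in\bz$, are an orthonormal basis for their
closed span $V_0$, and the spaces $V_j:=U^{-j}V_0$, $j\in\bz$, form an
MRA: they increase, their union is dense and their intersection is
$\{0\}$.

We call $m_1,\dots,m_{N-1}\in\linft$ {\it high-pass filters} for $m_0$
if, with $\rho=e^{2\pi i/N}$,
\begin{equation}\label{unitary}
\frac1{\sqrt N}\big(m_i(\rho^lz)\big)_{i,l=0}^{N-1}
\quad\mbox{is unitary for a.e. }z\in\bt.
\end{equation}

A family $(e_s)$ in $H_C$ is a {\it normalized tight frame} if
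$\sum_s|\ip{\xi}{e_s}|^2=\|\xi\|^2$ for all $\xi\in H_C$.
\end{definition}

An {\it $m_0$-cycle} is a cycle on which $W=1$. For the rest of the
paper, $m_0$ is a Lipschitz function on $\bt$ such that
\begin{gather}
R1=1,\label{h1}\\
m_0\mbox{ has finitely many zeros},\label{h2}\\
\mbox{an $m_0$-cycle exists}.\label{h3}
\end{gather}
Let $C_*$ be the union of all the $m_0$-cycles. If $c\in C_*$, then by
\eqref{h1} $W$ vanishes at the other $N$-th roots of $c^N$. In
particular $m_0(\rho c)=0$, so $C_*$ is finite. Also $Ru(c^N)=u(c)$, so
a harmonic function is constant on each $m_0$-cycle.

\begin{proposition}[Minimum principle]\label{min}
A lower semicontinuous harmonic function $u:\bt\to\br$ attains its
minimum on an $m_0$-cycle.
\end{proposition}

\begin{proof}
By lower semicontinuity, the set $F$ where $u$ is minimal is non-empty
and closed. Since $u(z)$ is an average of the values $u(w)$, $w^N=z$,
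with weights $W(w)$,
\begin{equation}\label{inv}
w^N\in F\mbox{ and }W(w)>0\quad\mbox{imply}\quad w\in F.
\end{equation}
In particular, every point of $F$ has an $N$-th root in $F$.

Suppose some $z\in F$ is not periodic. Then the sets
$Z_l:=\{w\,|\,w^{N^l}=z\}$ are disjoint, so by \eqref{h2} there is a
$k$ such that $W>0$ on $Z_l$ for all $l>k$. Take $w\in F\cap Z_k$. By
\eqref{inv}, $F$ contains all the $N^l$-th roots of $w$, for every
$l\geq1$. These are dense, so $F=\bt$, and we are done by \eqref{h3}.

Suppose now that all points of $F$ are periodic, and let $z\in F$. The
only periodic $N$-th root of $z$ is its predecessor $w$ on its cycle.
By \eqref{inv}, $W$ vanishes at the other roots, so $W(w)=1$ and
$w\in F$. Going around the cycle, we find that it is an $m_0$-cycle
contained in $F$.
\end{proof}

Let $C$ be a union of $m_0$-cycles and put $\alpha_c:=m_0(c)/\sqrt N$.
As in \cite{BDP}, define on $\Omega=\br\times C$
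\begin{equation}\label{prod}
m(x,c):=\frac{m_0(ce^{-ix})}{m_0(c)},\qquad
\varphi_C(\omega):=\prod_{l=1}^\infty m(A^{-l}\omega).
\end{equation}
We have $|m|^2=W\circ q\leq1$ and $|m(x,c)-1|\leq\mathrm{const}\cdot|x|$,
so the product converges uniformly on compact sets. Therefore
$\varphi=\varphi_C$ is continuous and
\begin{equation}\label{phi}
|\varphi|\leq1,\qquad\varphi(0,c)=1,\qquad\varphi\circ A=m\,\varphi.
\end{equation}
Put $h_C:=\Per|\varphi_C|^2$, a function defined at every point of
$\bt$. For a cycle $D\subset C$, the restriction of $\varphi_C$ to
$\br\times D$ is $\varphi_D$. So $h_C$ is the sum of the $h_D$ over the
cycles $D\subset C$; we set $h_\emptyset:=0$.

\begin{proposition}\label{harm}
\
\begin{enumerate}
\item $h_C$ is harmonic and $0\leq h_C\leq1$. In particular
$\varphi_C\in H_C$.
\item $h_{C_*}=1$.
\item $h_C$ is continuous, equal to $1$ on $C$ and to $0$ on
$C_*\setminus C$.
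\item The functions $h_D$, where $D$ runs over the $m_0$-cycles, are a
basis for the space of continuous harmonic functions.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $S\subset\Omega$ let $g_S:=\Per(\chi_S|\varphi|^2)$. By
\eqref{phi},
$$Rg_S(z)=\sum_{\omega\in S,\ q(\omega)^N=z}W(q(\omega))|\varphi(\omega)|^2
=\sum_{\omega\in S,\ q(A\omega)=z}|\varphi(A\omega)|^2=g_{AS}(z).$$
Taking $S=\Omega$ shows that $h_C$ is harmonic. Since $q$ is one-to-one
on $K$, we have $g_K\leq1$. Hence $g_{A^jK}=R^jg_K\leq1$, and
$j\to\infty$ gives $h_C\leq1$.

(ii) By \eqref{per}, $h_C$ is a series of non-negative continuous
functions of $\theta$, so it is lower semicontinuous. For $c\in C$ we
have $h_C(c)\geq|\varphi(0,c)|^2=1$, so $h_C=1$ on $C$. For $C=C_*$,
Proposition \ref{min} now gives $h_{C_*}\geq1$ everywhere.

(iii) By (ii), $h_C=1-h_{C_*\setminus C}$. So $h_C$ is also upper
semicontinuous, and it vanishes on $C_*\setminus C$.

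(iv) The $h_D$ are independent by (iii). If $u$ is continuous and
harmonic, with value $u_D$ on $D$, then $v:=u-\sum_Du_Dh_D$ is
continuous, harmonic and zero on $C_*$. Proposition \ref{min}, applied
to $\pm\operatorname{Re}v$ and $\pm\operatorname{Im}v$, gives $v=0$.
\end{proof}

The next proposition uses only \eqref{phi}, the continuity of
$\varphi=\varphi_C$ and the bound $h_C\leq1$.

\begin{proposition}\label{lim}
For $\xi\in H_C$ and $j\in\bz$, let
$Q_j(\xi):=\sum_{k\in\bz}|\ip{\xi}{U^{-j}T^k\varphi}|^2$. Then
$$\lim_{j\to\infty}Q_j(\xi)=\|\xi\|^2,\qquad
\lim_{j\to-\infty}Q_j(\xi)=0.$$
\end{proposition}

\begin{proof}
By \eqref{corr}, the numbers $\ip{U^j\xi}{T^k\varphi}$ are the Fourier
coefficients of $h_{U^j\xi,\varphi}$, and
$|h_{U^j\xi,\varphi}|^2\leq h_{U^j\xi}$. So
\begin{equation}\label{Q}
Q_j(\xi)=\int_\bt|h_{U^j\xi,\varphi}|^2\,d\mu\leq\|\xi\|^2 .
\end{equation}
Thus the $Q_j^{1/2}$ are seminorms dominated by the norm, and it is
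enough to prove the limits on a dense set. Let $\xi$ be bounded and
supported in $a\leq|x|\leq b$, where $0<a<b$. Then
$|U^j\xi|=N^{j/2}|\xi\circ A^j|$ is supported in
$aN^{-j}\leq|x|\leq bN^{-j}$.

For large $j$ this set lies in $K$, so the sum defining
$h_{U^j\xi,\varphi}(z)$ has at most one non-zero term. By dominated
convergence,
$$Q_j(\xi)=\int_\Omega|U^j\xi|^2|\varphi|^2\,d\nu
=\int_\Omega|\xi|^2\,|\varphi\circ A^{-j}|^2\,d\nu\to\|\xi\|^2
\quad(j\to\infty).$$

For $j\leq0$, the sum defining $h_{U^j\xi}(z)$ has at most
$(1+bN^{-j}/\pi)\,\#C$ non-zero terms, each at most
$N^j\|\xi\|_\infty^2$. So $h_{U^j\xi}\leq B$ with $B$ independent of
$j$. In \eqref{Q} we may replace $\varphi$ by its restriction to
$|x|\geq aN^{-j}$, and then the inequality in \eqref{corr} gives
\[
Q_j(\xi)\leq B\int_{|x|\geq aN^{-j}}|\varphi|^2\,d\nu\to0
\quad(j\to-\infty).\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 3.9]{BDP}}]\label{main}
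Let $m_0$ be a Lipschitz function which satisfies \eqref{h1},
\eqref{h2} and \eqref{h3}. Let $C$ be the union of distinct
$m_0$-cycles $C_1,\dots,C_n$, and let $\alpha_c=m_0(c)/\sqrt N$. Then
$\varphi_C=\varphi_{C_1}\oplus\dots\oplus\varphi_{C_n}$ is a scaling
vector with filter $m_0$ for $\mathfrak R_{C,\alpha}$, and the
following are equivalent:
\begin{enumerate}
\item $\varphi_C$ is an orthogonal scaling vector;
\item {\bf [Cohen's condition]} there are exactly $n$ $m_0$-cycles;
\item {\bf [Lawton's condition]} the space $\{h\in C(\bt)\,|\,Rh=h\}$
has dimension $n$.
\end{enumerate}
Moreover, let $m_1,\dots,m_{N-1}$ be high-pass filters and put
$\psi_i:=U^{-1}\pi(m_i)\varphi_C$. Then
\begin{equation}\label{family}
\{U^jT^k\psi_i\,|\,j,k\in\bz,\ 1\leq i\leq N-1\}
\end{equation}
is a normalized tight frame for $H_C$. It is an orthonormal basis if
and only if {\rm(i)--(iii)} hold.
\end{theorem}

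\begin{proof}
Write $\varphi=\varphi_C$. The relation $\varphi\circ A=m\varphi$ says
precisely that $U\varphi=\pi(m_0)\varphi$. A projection which commutes
with $U$ and $\pi$ and fixes $\varphi$ also fixes every
$U^{-j}T^k\varphi$. A vector $\xi$ in its kernel therefore has
$Q_j(\xi)=0$ for all $j$, and $\xi=0$ by Proposition \ref{lim}. So
$\varphi$ is a scaling vector.

Proposition \ref{harm}(iv) shows that (ii) and (iii) are equivalent. By
\eqref{corr}, the translates $T^k\varphi$ are orthonormal if and only
if $h_C=1$ a.e. By Proposition \ref{harm}(ii) and (iii), this happens
if and only if $C=C_*$. So (i) implies (ii), and for the converse only
the MRA axioms remain. We have
$UT^k\varphi=\pi(z^{Nk}m_0)\varphi\in V_0$, because $m_0$ is a uniform
limit of trigonometric polynomials. So the $V_j$ increase. By
orthonormality, $Q_j(\xi)$ is the squared norm of the projection of
$\xi$ onto $V_j$. Proposition \ref{lim} then says that the union is
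dense and the intersection is $\{0\}$.

For the frame, note that $\psi_0:=U^{-1}\pi(m_0)\varphi=\varphi$. Fix
$\xi$ and $j$, and put
$$b:=h_{U^{j+1}\xi,\varphi}\in L^2(\bt),\qquad
b_i(z):=\frac1N\sum_{w^N=z}\overline{m_i(w)}\,b(w),
\quad(0\leq i\leq N-1).$$
Since $T^kU^{-1}=U^{-1}T^{Nk}$, \eqref{corr} gives
$$\ip{\xi}{U^{-j}T^k\psi_i}
=\int_\bt\overline z^{Nk}\,\overline{m_i}\,b\,d\mu
=\int_\bt\overline z^{k}\,b_i\,d\mu.$$
By \eqref{unitary}, $\sum_i|b_i(z)|^2=\frac1N\sum_{w^N=z}|b(w)|^2$
a.e. Integrating, and using Parseval's identity and \eqref{Q}, we get
$$\sum_{i=0}^{N-1}\sum_{k\in\bz}|\ip{\xi}{U^{-j}T^k\psi_i}|^2
=\int_\bt|b|^2\,d\mu=Q_{j+1}(\xi).$$
The terms with $i=0$ add up to $Q_j(\xi)$, so those with $i\geq1$ add
up to $Q_{j+1}(\xi)-Q_j(\xi)$. The sum over $j\in\bz$ telescopes, and
equals $\|\xi\|^2$ by Proposition \ref{lim}.

Finally, the vectors of a normalized tight frame have norm at most $1$,
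and they form an orthonormal basis if and only if all the norms are
$1$. Since $\sum_{i=0}^{N-1}|m_i|^2=N$, we have
$\sum_{i=1}^{N-1}\|\psi_i\|^2=(N-1)\|\varphi\|^2$. So \eqref{family} is
an orthonormal basis if and only if $\int_\bt h_C\,d\mu=1$, that is, if
and only if $C=C_*$.
\end{proof}

\begin{remark}
In the frame assertion of \cite[Theorem 3.9]{BDP} the space is printed
as $\ltwor^n$. The intended space is $H_C$, with one copy of $\ltwor$
for each point of each cycle. By \eqref{prod}, the frame for $C$ is the
restriction to $\br\times C$ of the orthonormal basis for $C_*$. This
is the dilation property pointed out in \cite[Remark 3.10]{BDP}.
\end{remark}

\begin{remark}
The Lipschitz condition served only to make the product \eqref{prod}
converge. The theorem therefore holds, with the same proof, for every
continuous $m_0$ which satisfies \eqref{h1}--\eqref{h3} and a Dini
condition at the finitely many points $c\in C_*$:
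$$\sum_{l=1}^\infty\ \sup_{|x|\leq N^{-l}}|m_0(ce^{-ix})-m_0(c)|<\infty.$$
\end{remark}

\section{Convergence of the cascade algorithm}\label{casc}

Let $C=C_*$ and $\varphi=\varphi_C$. The {\it cascade operator}
$M:=U^{-1}\pi(m_0)$ is given by $(M\xi)\circ A=m\,\xi$, and it fixes
$\varphi$. In \cite[Theorem 4.1]{BDP}, the convergence of $M^j\xi$ to
$\varphi$ is deduced from the peripheral spectrum of $R$ on $C(\bt)$.
The following version needs only $h_C=1$. We state explicitly the
continuity that gives meaning to conditions at single points.

\begin{theorem}\label{cascade}
Let $\xi$ be a continuous function on $\Omega$ such that
$h_\xi=\Per|\xi|^2$ is finite and continuous. Then
$\|M^j\xi-\varphi\|\to0$ as $j\to\infty$ if and only if
$$\xi(0,c)=1\quad\mbox{and}\quad h_\xi(c)=1,\qquad(c\in C).$$
\end{theorem}

\begin{proof}
Put $\eta:=\xi-\varphi$, so that $M^j\xi-\varphi=M^j\eta$. By Dini's
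theorem, the series \eqref{per} for $h_\xi$ and $h_\varphi$ converge
uniformly on $[-\pi,\pi]$. Since $|\eta|^2\leq2|\xi|^2+2|\varphi|^2$,
so does the series for $h_\eta$, and $h_\eta$ is continuous.

Let $W_j(z):=\prod_{l=0}^{j-1}W(z^{N^l})$. Then
$|M^j\eta|^2\circ A^j=(W_j\circ q)|\eta|^2$, and likewise
$|\varphi|^2\circ A^j=(W_j\circ q)|\varphi|^2$. Using $h_\varphi=1$, we
obtain
\begin{align*}
\|M^j\eta\|^2=N^j\int_\bt W_jh_\eta\,d\mu
&=N^j\int_\Omega\big((W_jh_\eta)\circ q\big)\,|\varphi|^2\,d\nu\\
&=\int_\Omega(h_\eta\circ q\circ A^{-j})\,|\varphi|^2\,d\nu .
\end{align*}
Here $A^{-j}(x,c)=(N^{-j}x,c_j)$, where $c_j$ is the $j$-th predecessor
of $c$ on its cycle. By dominated convergence,
$$\|M^j\eta\|^2-\sum_{c\in C}h_\eta(c_j)
\int_\br|\varphi(x,c)|^2\,\frac{dx}{2\pi}\to0.$$
The integrals are positive and $c\mapsto c_j$ permutes $C$. So
$M^j\eta\to0$ if and only if $h_\eta=0$ on $C$, that is, if and only if
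$\xi=\varphi$ on $q^{-1}(c)$ for each $c\in C$. On this fiber,
$\varphi$ is $1$ at $(0,c)$ and $0$ elsewhere, because
$h_\varphi(c)=1$. The same is true of $\xi$ exactly when
$\xi(0,c)=h_\xi(c)=1$.
\end{proof}

The starting vector proposed in \cite{BDP} has all its components equal
to $\frac1L\chi_{[0,L)}$, where $L$ is a positive integer with $c^L=1$
for all $c\in C$. For this vector $\xi(x,c)=(1-e^{-iLx})/(iLx)$, and
$h_\xi$ is continuous. On $q^{-1}(C)$ we have $e^{-iLx}=1$, so $\xi$ is
$1$ there when $x=0$ and is $0$ otherwise. Thus Theorem \ref{cascade}
applies.

\section{An example}\label{exam}

\begin{example}
We take the simplest case of \cite[Example 5.1]{BDP}: $N=2$,
$$m_0(z)=\frac{1+z^3}{\sqrt2},\qquad m_1(z)=\frac{1-z^3}{\sqrt2}.$$
The $m_0$-cycles are $\{1\}$ and $D=\{e^{2\pi i/3},e^{-2\pi i/3}\}$,
and $\alpha_c=1$ on both. In the time variable, every component of the
scaling vector is $\frac13\chi_{[0,3)}$, and every component of the
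wavelet is $\frac13(\chi_{[0,3/2)}-\chi_{[3/2,3)})$. We have
$$h_{\{1\}}(z)=\frac{|1+z+z^2|^2}{9},\qquad h_D=1-h_{\{1\}}.$$
The function $h_{\{1\}}$ attains its minimum, $0$, on the omitted cycle
$D$, as Proposition \ref{min} predicts. By Theorem \ref{main}, the
cycle $\{1\}$ gives a normalized tight frame for $\ltwor$ and the cycle
$D$ gives one for $\ltwor^2$. Neither is a basis, while the two cycles
together give an orthonormal basis for $\ltwor^3$.
\end{example}

\end{document}
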